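\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tri}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\hb}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sph}[1]{\mathbb{S}^{#1}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\sfs}{SFS}

\title{3-Manifolds of treewidth one via handle cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The treewidth of a 3-manifold is the least treewidth attained by the dual graph
of one of its triangulations. Husz\'ar and Spreer proved that a closed,
orientable 3-manifold has treewidth at most one exactly when it has Heegaard
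genus at most one or is the Seifert fibered space
$\sfs[\sph2:(2,1),(2,1),(2,-1)]$.

We give a short, elementary proof. It obtains the Heegaard splitting directly
from the triangulation, by counting edges and cancelling handles. The
enumeration of face gluings and vertex links, the computer census and the
Geometrization Theorem, which all enter the original proof, are not needed.
\end{abstract}

\noindent{\em 2020 Mathematics Subject Classification}: {\bf 57Q15}; 57K30, 57M15.

\medskip

\noindent{\em Keywords and phrases}: treewidth, triangulations, Heegaard genus,
handle cancellation, lens spaces, quaternionic space.

\section{Introduction}
\label{sec:intro}

Many hard problems about a triangulated 3-manifold become tractable when the
dual graph of the triangulation has small treewidth. One would therefore like to
know which manifolds have such triangulations. For the smallest values of the
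parameter, Husz\'ar and Spreer found the complete answer.

\begin{theorem}[Husz\'ar--Spreer \cite{HS}]
\label{thm:main}
A closed, connected, orientable $3$-manifold has treewidth at most one if and
only if it has Heegaard genus at most one or is homeomorphic to
$\sfs[\sph2:(2,1),(2,1),(2,-1)]$.
\end{theorem}

The ``if'' direction rests on known constructions, chiefly the layered lens
spaces of Jaco and Rubinstein \cite{JR}. For the converse, a parity argument
shows that, with one exception, the dual graph is a chain of double arcs with a
loop at each end. Burton \cite{Burton} had shown that in a minimal,
$\mathbb{P}^2$-irreducible triangulation with at least three tetrahedra, a chain
ending in a loop is a layered solid torus. Theorem~\ref{thm:main}, however,
concerns arbitrary triangulations. The proof in \cite{HS} adds the tetrahedra
one by one, lists the possible gluings, and sorts the resulting complexes by
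their boundaries and vertex links. It then shows that the fundamental group is
cyclic and concludes with the Geometrization Theorem. Two small dual graphs are
settled by consulting a computer census.

In this note we prove Theorem~\ref{thm:main} without determining any of these
intermediate complexes. We mark a few edges, and then repeatedly mark the third
side of a triangle whose other two sides are marked. If $k$ edges suffice to
reach all edges of a triangulation with $v$ vertices, then the Heegaard genus is
at most $k-v+1$ (Section~\ref{sec:marking}). The new step is the following
dichotomy for chains (Lemma~\ref{lem:chain}):
\begin{quote}
either one edge suffices, or two edges suffice and $v\geq2$.
\end{quote}
Both alternatives give genus at most one. For the one remaining dual graph, the
same bound leaves a single triangulation that can have larger genus, and this is
the exception in the theorem (Lemma~\ref{lem:quadruple}).

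The marking rule itself is not new. It is the rule of the triadic process of
Kor\'andi, Peled and Sudakov \cite{KPS}, who apply it to the simple connectivity
of random 2-complexes. The genus bound is ordinary handle cancellation; see
Benedetti \cite{Benedetti} for its counterpart in discrete Morse theory. The
description of the dual graphs (Lemma~\ref{lem:graphs}) is from \cite{HS}. We
include proofs of these facts and of the ``if'' direction, so that nothing from
\cite{HS} is assumed.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Graphs}

Graphs may have loops and multiple arcs. As in \cite{HS}, graphs have
\emph{nodes} and \emph{arcs}, whereas triangulations have \emph{vertices} and
\emph{edges}. We need only one standard fact about treewidth: a connected graph
has treewidth at most one if and only if it becomes a tree when loops are
deleted and parallel arcs are merged.

A \emph{chain} is a path on $n\geq1$ nodes with every arc doubled and a loop
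added at each end. For $n=1$ it is a single node with two loops.

\subsection{Triangulations and Heegaard splittings of 3-manifolds}

Throughout, $\M$ is a closed, connected, orientable 3-manifold.

\paragraph*{Triangulations.}
A \emph{triangulation} $\tri$ presents $\M$ as the result of gluing the faces of
$n$ tetrahedra in pairs by affine maps. Its vertices, edges and triangles are
counted after the gluing. Thus a triangle has three \emph{sides}, but several of
them may be the same edge of $\tri$. Likewise, a tetrahedron has four
\emph{corners}, six \emph{tetrahedral edges} and four \emph{faces}, whatever
identifications occur. If $\tri$ has $v$ vertices then, since it has $2n$
triangles and $\chi(\M)=0$,
\begin{equation}
\label{eq:euler}
\tri\text{ has exactly }n+v\text{ edges.}
\end{equation}
For an edge $x$, let $c_x$ be a small circle around $x$ near its midpoint. It
crosses a triangle once for each side of that triangle which equals $x$.

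The \emph{dual graph} $\Gamma(\tri)$ has a node for each tetrahedron and an arc
for each triangle. It is connected and 4-regular. The \emph{treewidth}
$\tw(\M)$ is the least treewidth of $\Gamma(\tri)$ over all triangulations
$\tri$ of $\M$.

\paragraph*{Heegaard splittings and handles.}
The \emph{Heegaard genus} $\g(\M)$ is the least $g$ such that $\M$ is a union of
two genus $g$ handlebodies meeting in their common boundary. Thickening each
$i$-dimensional cell of $\tri$ to an $i$-handle gives a handle decomposition of
$\M$. We use the \emph{cancellation lemma} \cite[Chapter~6]{RS}: attaching a
1-handle to a 3-manifold, and then a 2-handle which runs over this 1-handle
exactly once, does not change the homeomorphism type.

\subsection{Quaternionic space}
\label{ssec:quat}

The group $Q_8=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$ acts freely on
the unit quaternions by left multiplication. The quotient $\Q=\sph3/Q_8$ is
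\emph{quaternionic space}. As $\pi_1(\Q)=Q_8$ is not cyclic, $\g(\Q)\geq2$.

It is classical that $\Q\cong\sfs[\sph2:(2,1),(2,1),(2,-1)]$, cf.\ \cite{Orlik}.
Indeed, $Q_8$ permutes the fibers of the Hopf map $q\mapsto q\mathbf iq^{-1}$
and acts on its base through the half-turns about the three coordinate axes.
Hence $\Q\cong\sfs[\sph2:(2,1),(2,1),(2,b)]$ for some odd $b$. Comparing the
orders of the first homology groups gives $4=4|b+2|$, and the two solutions
$b=-1$ and $b=-3$ describe the same manifold with opposite orientations.

\section{Marking edges and the Heegaard genus}
\label{sec:marking}

\begin{definition}
Suppose that some edges of $\tri$ are marked. A \emph{move} takes a triangle
with exactly two marked sides and marks its third side. A set $S$ of edges
\emph{generates} $\tri$ if, starting with $S$ marked, some sequence of moves
marks every edge.
\end{definition}

The two marked sides may be the same edge: in a triangle with sides $x,x,y$,
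marking $x$ allows us to mark $y$. In a tetrahedron, marking the tetrahedral
edges $(ab)$ and $(bc)$ allows us to mark $(ac)$. Consequently:
\begin{itemize}
\item[$(*)$] If the marked tetrahedral edges of a tetrahedron connect its four
corners, then all six of them can be marked. In particular, this applies when
all sides of two of its faces are marked.
\end{itemize}

\begin{lemma}
\label{lem:genus}
If a triangulation of $\M$ has $v$ vertices and is generated by $k$ edges, then
\[\g(\M)\leq k-v+1.\]
\end{lemma}

\begin{proof}
Suppose that $m$ moves are made, the $j$th of which marks the edge $e_j$ using
the triangle $t_j$. Let $\hb_0$ be the union of all 0-handles and the 1-handles
of the $k$ generating edges. Obtain $\hb_j$ from $\hb_{j-1}$ by adding the
1-handle of $e_j$ and the 2-handle of $t_j$. Exactly one side of $t_j$ equals
$e_j$, and the 1-handles of its other sides lie in $\hb_{j-1}$. So the two new
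handles cancel, and $\hb_m\cong\hb_0$.

Since $\hb_m$ contains all 0- and 1-handles, it is connected. Hence so is
$\hb_0$, and both are handlebodies of genus $k-v+1$. The rest of $\M$ consists
of the 3-handles and the unused 2-handles. Turned upside down these are 0- and
1-handles, so they form a disjoint union of handlebodies. The boundary of this
union is the connected surface $\partial\hb_m$, so it is a single handlebody of
the same genus.
\end{proof}

\section{3-Manifolds of treewidth one}
\label{sec:twone}

We now prove Theorem~\ref{thm:main}, starting with the known constructions. The
first is due to Jaco and Rubinstein \cite{JR}. The second gives the
two-tetrahedron twisted layered loop, cf.\ \cite{JRT}.

\begin{prop}
\label{prop:exist}
If $\g(\M)\leq1$ or $\M\cong\Q$, then $\tw(\M)\leq1$.
\end{prop}

\begin{proof}
If $\g(\M)\leq1$, write $\M$ as a union of two solid tori $V$ and $V'$. Give each
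the standard one-tetrahedron triangulation, with face gluing
$(013)\mapsto(230)$. Each induces a one-vertex triangulation of the common
boundary torus. Up to isotopy, such a triangulation is determined by the
homology classes $\pm a,\pm b,\pm(a+b)$ of its edges, where $(a,b)$ is a basis
of $\mathbb Z^2$. Replacing $(a,b)$ by $(b,a)$ changes nothing, while replacing
it by $(a,-b)$ or $(a,a+b)$ flips one edge. These substitutions generate
$\mathrm{GL}_2(\mathbb Z)$, so a sequence of flips takes the triangulation of
$\partial V$ to that of $\partial V'$, up to isotopy. Realize each flip by
\emph{layering}, that is, by gluing two faces of a new tetrahedron onto the two
boundary triangles on either side of the flipped edge. This only thickens $V$.
Gluing on $V'$ now gives a triangulation of $\M$ whose dual graph is a chain.

The convex hull of $Q_8$ in $\mathbb R^4$ is a cross-polytope, whose boundary is
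a 3-sphere with 16 tetrahedra. The group $Q_8$ acts on this sphere simplicially
and freely, so $\Q$ has a triangulation with two tetrahedra. Every graph on two
nodes has treewidth at most one.
\end{proof}

For the converse we first determine the possible dual graphs.

\begin{lemma}[cf.\ \cite{HS}]
\label{lem:graphs}
A connected $4$-regular graph of treewidth at most one is a chain, or consists
of two nodes joined by a quadruple arc.
\end{lemma}

\begin{proof}
Deleting loops and merging parallel arcs gives a tree, so the arcs between two
adjacent nodes form a cut. All degrees are even, so this cut has two or four
arcs. A quadruple arc exhausts the degrees of its ends and is thus the whole
graph. Otherwise all arcs of the tree are doubled. The tree then has maximum
degree at most two, so it is a path, and 4-regularity forces the loops at its
ends.
\end{proof}

We treat the two possibilities in turn.

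\begin{lemma}
\label{lem:chain}
If $\M$ has a triangulation $\tri$ whose dual graph is a chain, then
$\g(\M)\leq1$.
\end{lemma}

\begin{proof}
Number the tetrahedra $\Delta_1,\dots,\Delta_n$ along the chain. Let $W_0$ be
the triangle given by the loop at $\Delta_1$ (either loop, if $n=1$). For
$1\leq i<n$, let $W_i$ be the pair of triangles between $\Delta_i$ and
$\Delta_{i+1}$. We call $W_0,\dots,W_{n-1}$ the \emph{walls}. The wall $W_i$
accounts for two faces of $\Delta_{i+1}$ and, if $i\geq1$, for two faces of
$\Delta_i$. Applying $(*)$ along the chain in both directions, we see that
\emph{the edges of any one wall generate $\tri$}.

\begin{description}
\item[Case 1: Some wall contains at most two distinct edges.]
If a triangle of this wall has sides $x,x,y$ with $x\neq y$, then starting from
$x$ we can mark $y$, and hence the whole wall. Otherwise each of its triangles
has three equal sides. Since any two faces of a tetrahedron share an edge, the
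wall then contains only one edge. Either way a single edge generates $\tri$, and
Lemma~\ref{lem:genus} gives $\g(\M)\leq1$.

\item[Case 2: Every wall contains at least three distinct edges.]
Let $1\leq i<n$. For any edge $x$, the circle $c_x$ crosses $W_i$ exactly when
it passes between $\{\Delta_1,\dots,\Delta_i\}$ and
$\{\Delta_{i+1},\dots,\Delta_n\}$, and so it crosses $W_i$ an even number of
times. Thus every edge of $W_i$ occurs at least twice among the six sides of
$W_i$. As there are at least three such edges, each occurs exactly twice.

Let $x_i$ be the edge along which the two faces of $\Delta_i$ belonging to $W_i$
meet. The circle $c_{x_i}$ enters $\Delta_i$ through one of these faces and
immediately leaves through the other. These are its only two crossings of
$W_i$, so the rest of it runs through $\Delta_{i+1},\dots,\Delta_n$. Therefore
$x_i$ lies in $W_i$, but in none of $W_0,\dots,W_{i-1}$.

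It follows that $x_1,\dots,x_{n-1}$ and the three edges of $W_0$ are $n+2$
distinct edges, so $v\geq2$ by \eqref{eq:euler}. Two edges of the triangle $W_0$
generate $\tri$, and Lemma~\ref{lem:genus} gives $\g(\M)\leq3-v\leq1$.\qedhere
\end{description}
\end{proof}

\begin{lemma}
\label{lem:quadruple}
Up to isomorphism, there is at most one triangulation $\tri$ whose dual graph is
a quadruple arc and whose underlying manifold $\M$ has $\g(\M)\geq2$.
\end{lemma}

\begin{proof}
Let $\Delta$ and $\Delta'$ be the two tetrahedra. Each has the four triangles of
$\tri$ as its faces, and hence contains every edge of $\tri$. By $(*)$, any set
of edges which connects the corners of $\Delta$ generates $\tri$. By
Lemma~\ref{lem:genus}, every generating set has at least $v+1$ edges. In
particular, no single edge generates $\tri$.

\medskip\noindent\emph{There are exactly three edges.}
Three edges suffice to connect the corners of $\Delta$, so $v\leq2$. By
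\eqref{eq:euler} there are at most four edges, so two tetrahedral edges of
$\Delta$ are the same edge of $\tri$. These two and a suitable third connect the
corners of $\Delta$, so two edges generate $\tri$. Hence $v=1$, and $\tri$ has
three edges.

\medskip\noindent\emph{Every triangle contains all three edges.}
Suppose that a face $t$ of $\Delta$ has two sides equal to $x$, so that from $x$
we can mark all sides of $t$. Consider the three tetrahedral edges at the corner
opposite to $t$. None of them equals a side of $t$, or else $x$ would generate
$\tri$. They are not all the same edge, or else that edge would generate $\tri$.
As $\tri$ has only three edges, they must be of the form $y,y,z$, and all sides
of $t$ equal $x$. But then $\Delta$ has a face with sides $y,y,x$. From $y$ we
can mark $x$, and these two edges connect the corners of $\Delta$. So $y$
generates $\tri$, a contradiction.

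\medskip\noindent\emph{The gluing is unique.}
By the previous step, each of the three edges of $\tri$ appears in $\Delta$, and
also in $\Delta'$, as a pair of opposite tetrahedral edges. Number the triangles
$1,2,3,4$ and name each tetrahedral edge by the two triangles meeting there. An
edge $x$ of $\tri$ then determines one of the three partitions
\[12|34,\qquad13|24,\qquad14|23\]
in $\Delta$, and one in $\Delta'$. Call them $P(x)$ and $P'(x)$. The permutation
$\sigma=P'\circ P^{-1}$ of these partitions determines $\tri$, because it tells
us how the sides of each face of $\Delta$ are matched with the sides of the
equally numbered face of $\Delta'$.

If $P(x)=P'(x)$, then $c_x$ would close up after crossing only two triangles,
whereas $x$ lies in all four. So $\sigma$ has no fixed point, and is one of the
two 3-cycles. Exchanging the numbers $1$ and $2$ conjugates $\sigma$ by a
transposition, which turns one 3-cycle into the other. Hence both give
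isomorphic triangulations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{ssec:quat}, the Seifert fibered space in the theorem is $\Q$, so
the ``if'' direction is Proposition~\ref{prop:exist}. By
Lemmata~\ref{lem:graphs}, \ref{lem:chain} and~\ref{lem:quadruple}, up to
homeomorphism at most one manifold $\M$ satisfies both $\tw(\M)\leq1$ and
$\g(\M)\geq2$. Since $\Q$ satisfies both, it is that manifold.
\end{proof}

\end{document}
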